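# Convexity and global symplectization of presymplectic Hamiltonian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ratiu and Zung proved a convexity theorem and a local symplectization theorem for flat Hamiltonian torus actions on presymplectic manifolds, and conjectured that the symplectization can be taken compact. We prove the conjecture for all compact connected Lie groups, under a hypothesis that is both necessary and sufficient. We prove convexity under a hypothesis strictly weaker than the cleanness condition of Lin and Sjamaar; it holds for every action when the null foliation is Riemannian. We also show that every compact effective symplectic orbifold has an equivariant symplectic resolution.

## 1. Introduction

A *presymplectic form* is a closed 2-form of constant rank. Let a compact Lie group $G$ act on $(M,\omega)$, preserving $\omega$, with an equivariant moment map $\Phi:M\to\mathfrak g^*$, so that $d\Phi^\xi=\iota(\xi_M)\omega$. Except in Theorem 4 and §§4–5, $G$ is connected. Let $q:\mathfrak g^*\to\mathfrak t_+^*$ be the quotient map onto a closed Weyl chamber, and put $\psi=q\circ\Phi$ and $\Delta(M)=\psi(M)$. Set
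$$\mathfrak h_x=\{\xi: d\Phi^\xi_x=0\},\qquad \mathfrak n_x=\{\xi:d\Phi^\xi=0\text{ near }Gx\},\qquad \mathfrak n=\{\xi:d\Phi^\xi\equiv0\}.$$
The action is *leafwise transitive* if $\ker\omega_x=\mathfrak n\cdot x$ for all $x$. It is *clean* if $\mathfrak h_x=\mathfrak g_x+\mathfrak n_x$ for all $x$, which is a weaker condition.

### Previous results

Ratiu and Zung [RZ] consider an effective torus action on a compact connected $M$. They call it *flat* if $\Phi(M)$ lies in an affine subspace $L$ whose codimension is the corank of $\omega$. They prove that $\Phi(M)$ is then a convex polytope, and that $M$ is the preimage of $L$ in a germ of a symplectic Hamiltonian manifold. Their *global symplectization conjecture* [RZ, Remark 4.6] says that the germ can be replaced by a closed manifold. They note that it is easy to obtain an orbifold.

The most general presymplectic convexity theorem I know is due to Lin and Sjamaar [LS]. It covers clean actions of compact connected groups with proper moment map; see [HS] for a version for stacks. Lin and Wang [LW] proved Kirwan surjectivity and injectivity for abelian transverse isometric actions on Riemannian foliations.

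Symplectic orbifolds are known to have symplectic resolutions when they have isolated singularities [CFM], are torus quotients [NP], have homogeneous isotropy [MR], or have dimension four [Ch, MMR]. To my knowledge, the general case and the Ratiu–Zung conjecture have remained open.

### New results

A local transversal $S$ to the null foliation is symplectic. Write $\xi_S$ for the Hamiltonian vector field of $\Phi^\xi|_S$. Call the action **tame** if every $x$ lies on a local transversal $S$ that has a Riemannian metric for which all $\xi_S$ with $\xi\in\mathfrak h_x$ are Killing fields.

**Theorem 1 (convexity).** *Suppose $M$ is connected, $\Phi$ is proper, and the action is tame. Then $\Delta(M)$ is closed, convex and locally polyhedral, the fibres of $\Phi$ are connected, and $\psi:M\to\Delta(M)$ is open.*

*Every clean action is tame. If the null foliation is Riemannian, every Hamiltonian $G$-action is tame.*

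Tameness is strictly weaker than cleanness. For example, the diagonal circle action on $S^2\times S^1$, with $\omega$ pulled back from $S^2$, is tame but not clean. Unlike cleanness, tameness is preserved under pullback by equivariant submersions.

**Theorem 2 (global symplectization).** *For compact connected $M$, the following are equivalent.*

*(a) The action is leafwise transitive.*

*(b) There are a closed connected symplectic Hamiltonian $G$-manifold $(\hat M,\hat\omega,\hat\Phi)$, an invariant affine subspace $L\subset\mathfrak g^*$, and an equivariant embedding $M\subset\hat M$, such that $\hat\omega,\hat\Phi$ restrict to $\omega,\Phi$ and*
$$M=\hat\Phi^{-1}(L),\qquad T_xM=(d\hat\Phi_x)^{-1}(TL)\quad(x\in M).$$

*In that case one can take $L$ to be the affine span of $\Phi(M)$, with $\dim\hat M=\dim M+\operatorname{corank}\omega$ and with $\hat\Phi(\hat M)$ inside any prescribed neighbourhood of $\Phi(M)$. If $\dim\mathfrak n=\operatorname{corank}\omega$, then $\hat\Phi$ is transverse to this $L$.*

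Thus $\Delta(M)=L\cap\Delta(\hat M)$ is a slice of an ordinary Kirwan polytope. The Ratiu–Zung conjecture is a special case (Corollary 7.1). We deduce Theorem 2 from the following two results.

**Theorem 3 (compactification).** *Let $(Y,\omega,\Phi)$ be a symplectic Hamiltonian $G$-manifold. Let $C\subset\mathfrak g^*$ be a closed convex invariant set with $\Phi^{-1}(C)$ compact and nonempty. Then there is a closed symplectic Hamiltonian $G$-manifold $\hat Y$ with $\hat\Phi(\hat Y)\subset\Phi(Y)$, such that $\Phi^{-1}(C)$ and $\hat\Phi^{-1}(C)$ have invariant open neighbourhoods that are isomorphic as Hamiltonian $G$-manifolds.*

**Theorem 4 (resolution).** *Let a compact Lie group $G$ act symplectically on a compact effective symplectic orbifold $X$. Let $O$ be an invariant open neighbourhood of the singular set $\Sigma$. There are a closed symplectic $G$-manifold $\tilde X$ and a continuous equivariant surjection $b:\tilde X\to X$, pulling smooth functions back to smooth functions, such that:*

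1. *$b^{-1}(X\setminus\Sigma)$ is dense and is mapped diffeomorphically onto $X\setminus\Sigma$;*
2. *$b$ is a symplectomorphism over a neighbourhood of $X\setminus O$;*
3. *if $X$ has a moment map $\Phi$, then $\tilde X$ has a moment map $\tilde\Phi$ that equals $\Phi\circ b$ over that neighbourhood and satisfies $\tilde\Phi(b^{-1}O)\subset\Phi(O)$.*

There is no restriction on the dimension or on the isotropy groups in Theorem 4.

### Credit for the methods

We use Gotay's coisotropic embedding [Go], Lerman's cut [Le], and Woodward's idea of cutting along locally defined circle actions [W].

The resolution has two stages. The first reduces to torus quotients. It is a symplectic counterpart of the algebraic idea that exceptional divisors can absorb nonabelian isotropy [BR]. The second stage and the normal form in §5.2 are due to Niederkrüger and Pasquotto [NP]. We reprove them with the control on moment maps that we need. Theorem 3 uses only the second stage.

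## 2. The local symplectization

**Lemma 2.1.** *Let $M$ be connected and leafwise transitive, and let $L$ be the affine span of $\Phi(M)$. Then $M$ embeds equivariantly in a symplectic Hamiltonian $G$-manifold $(Y,\Omega,\Psi)$ of dimension $\dim M+\operatorname{corank}\omega$, such that $\Omega,\Psi$ restrict to $\omega,\Phi$, and*
$$M=\Psi^{-1}(L),\qquad T_xM=(d\Psi_x)^{-1}(TL).$$

*Proof.* Choose an invariant projection $\Pi:TM\to\ker\omega$. On the total space of $\pi:(\ker\omega)^*\to M$, define
$$\vartheta_\eta=\eta\circ\Pi\circ d\pi,\qquad \Omega=\pi^*\omega-d\vartheta,\qquad \Psi^\xi(x,\eta)=\Phi^\xi(x)+\eta(\Pi\,\xi_M(x)).$$
Cartan's formula shows that $\Psi$ is a moment map. Along the zero section,
$$\Omega\big((v,\eta),(v',\eta')\big)=\omega(v,v')-\eta(\Pi v')+\eta'(\Pi v),$$
which is nondegenerate. Let $Y$ be the open set where $\Omega$ is nondegenerate.

The subspace $L$ is invariant and is cut out by the equations $\langle\cdot,\xi\rangle=\Phi^\xi$ for $\xi\in\mathfrak n$, whose right sides are constants. For such $\xi$ we have $\Psi^\xi(x,\eta)-\Phi^\xi=\eta(\xi_M(x))$. These vectors $\xi_M(x)$ span $\ker\omega_x$, so both identities follow. ∎

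The next lemma is [RZ, Proposition 2.4]. We include a short proof.

**Lemma 2.2.** *An effective flat torus action on a connected $M$ is leafwise transitive, and $\dim\mathfrak n=d:=\operatorname{corank}\omega$.*

*Proof.* Flatness gives $\dim\mathfrak n\ge d$. The action is free on a dense set, and always $\mathfrak n\cdot x\subset\ker\omega_x$. So $\dim\mathfrak n=d$, and $\mathfrak n\cdot x=\ker\omega_x$ on that dense set.

Suppose $0\ne\xi\in\mathfrak n$ and $\xi_M(x)=0$. For an invariant metric, the linearization of $\xi_M$ at $x$ is nonzero and skew. It kills $T_x(Gx)$ and takes values in $\ker\omega_x$. Hence some nonzero $w\in\ker\omega_x$ is orthogonal to $Gx$.

Extend $w$ to a section $\tilde w$ of $\ker\omega$, and let $f$ be the squared distance to $Gx$. Near $x$, the function $f$ is smooth and invariant, so $\tilde wf=0$ by density. But $\tilde w\tilde wf(x)=2|w|^2$, a contradiction. So $\dim(\mathfrak n\cdot x)=d$ everywhere. ∎

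## 3. Proof of Theorem 1

We use two published results.

**Local convexity** ([Sj, Theorem 6.5]; [Kn, Theorems 2.2 and 5.1]). Let $y$ be a point of a symplectic Hamiltonian manifold for a compact connected group. There is a closed convex polyhedral cone $C_y$ with vertex $\psi(y)$ with the following property. The orbit of $y$ has arbitrarily small invariant open neighbourhoods $U$ such that $\psi(U)$ is convex and $\psi:U\to C_y$ is open with connected fibres.

**Local-to-global principle** [HNP]. Let $f$ be a proper continuous map from a connected, locally connected Hausdorff space to a finite-dimensional vector space. Suppose each point $x$ has a closed convex cone $C_x$ with vertex $f(x)$, and arbitrarily small open neighbourhoods $V$ such that $f:V\to C_x$ is open with connected fibres. Then $f$ has closed convex image and connected fibres, and is open onto its image.

The idea is to cover a neighbourhood of each orbit, transversally to the leaves, by a leafwise transitive action of a larger compact group.

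**Step 1: an auxiliary manifold.** Fix $x$ and put $\mathfrak h=\mathfrak h_x$. Take $S$ as in the definition of tameness. After shrinking $S$, take a foliation chart $S\times D$, where $D$ is a ball and $S=S\times\{0\}$. In this chart $\omega$ and $\Phi$ are pulled back from $S$, and $\xi_M$ projects to $\xi_S$.

The subalgebra $\mathfrak h$ consists of those $\xi$ with $\xi_S(x)=0$. In normal coordinates at $x$ we therefore have $\xi_S(s)=\varrho(\xi)s$ for $\xi\in\mathfrak h$, where $\varrho:\mathfrak h\to\mathfrak{so}(T_xS)$ is a representation. Since $\varrho(\xi)\eta_S(x)=[\xi,\eta]_S(x)$, the subspace
$$W=\{\eta_S(x):\eta\in\mathfrak g\}^\perp$$
is $\varrho$-invariant. For $w$ in a small ball $B\subset W$ about $0$, the map
$$\mathfrak g\oplus W\to T_wS,\qquad(\eta,v)\mapsto\eta_S(w)+v\tag{1}$$
is onto. Its kernel has dimension $\dim\mathfrak h$, and so equals $\{(-\xi,\varrho(\xi)w):\xi\in\mathfrak h\}$.

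Put $M'=G\times B$. By (1), the map
$$a:M'\times D\to M,\qquad a(g,w,t)=g\cdot(w,t)$$
is a submersion. Let $\omega',\Phi'$ be the pullbacks of $\omega,\Phi$ to $M'=M'\times\{0\}$. Then $\Phi(a(m,t))=\Phi'(m)$, and $\ker\omega'_{(1,w)}$ is the kernel of (1).

**Step 2: a larger group.** Let $H\subset G\times SO(W)$ be the connected subgroup whose Lie algebra is the graph of $\varrho|_W$, and let $\bar H$ be its closure. The group $\bar H$ acts on $M'$ by $(h,R)(g,w)=(gh^{-1},Rw)$, commuting with $G$.

By Step 1 and $G$-invariance, the tangent spaces of the $H$-orbits are exactly $\ker\omega'$. Hence $H$ preserves $\omega'$ and $\Phi'$, and by continuity so does $\bar H$.

The restriction of $\omega'$ to $G\times\{0\}$ is the left-invariant form $\pm\langle\Phi(x),[\cdot,\cdot]\rangle$, which is exact. So $\omega'=-d\alpha$, and by averaging we may take $\alpha$ to be $G\times\bar H$-invariant. Contracting $\alpha$ with the generators of $\bar H$ gives a $G$-invariant moment map for $\bar H$. Together with $\Phi'$, this makes $M'$ a leafwise transitive Hamiltonian $G\times\bar H$-manifold.

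**Step 3: the local cone.** Embed $M'\subset Y$ by Lemma 2.1. Since $L$ is invariant, $M'=\psi_Y^{-1}(L)$. Apply local convexity in $Y$ at $y=(1,0)$, and put $U'=U\cap M'$. Since $U'$ is the full preimage of $L$ in $U$, the map
$$\psi_Y:U'\to C_y\cap L$$
is open, with connected fibres and convex image.

Let $p$ be the linear projection onto the factor $\mathfrak t^*$ belonging to $G$. Then $C_x:=p(C_y\cap L)$ is a closed convex polyhedral cone with vertex $\psi(x)$.

A linear map on a convex polyhedron is open onto its image. Indeed, near any point the polyhedron is a finitely generated cone, and by Carathéodory's theorem each vector of the image cone has a preimage of comparable norm. So
$$q\circ\Phi'=p\circ\psi_Y:U'\to C_x$$
is open. Each of its fibres is the preimage of a convex subset of $\psi_Y(U')$ under an open map with connected fibres, and is therefore connected.

For smaller balls $D'\subset D$, the sets $V=a(U'\times D')$ are arbitrarily small invariant open neighbourhoods of $Gx$. Since $\psi(a(m,t))=q\Phi'(m)$, the map $\psi:V\to C_x$ is open with connected fibres.

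**Step 4: conclusion.** Apply the local-to-global principle to the map induced by $\psi$ on $M/G$. It shows that $\Delta(M)$ is closed and convex and that $\psi$ is open onto it. Each $\psi(V)$ is open in both $\Delta(M)$ and $C_x$, so $\Delta(M)$ is locally polyhedral. For $\lambda\in\Delta(M)$, both $\Phi^{-1}(\lambda)/G_\lambda=\psi^{-1}(\lambda)/G$ and $G_\lambda$ are connected. So $\Phi^{-1}(\lambda)$ is connected.

**Step 5: the criteria for tameness.** Suppose the action is clean. Using an invariant metric, exponentiate a small ball in $(\ker\omega_x)^\perp$ to obtain a $G_x$-invariant transversal $S$. Then $\xi_S$ is Killing for $\xi\in\mathfrak g_x$ and vanishes near $x$ for $\xi\in\mathfrak n_x$. So the action is tame.

If the null foliation is Riemannian, average a transverse metric over $G$. The result is again a transverse metric, and every $\xi_S$ is Killing for it. ∎

## 4. Models and cuts

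A *model* is a manifold $P$ with an action of $K\times G$, where $K$ is a compact Lie group, and an invariant closed 2-form $\omega$, such that:

- $K$ acts locally freely, and freely on a dense set;
- $\ker\omega_p=\mathfrak k\cdot p$ for all $p$.

On a model, "invariant" means $K\times G$-invariant, and "moment map" means a $K$-invariant moment map for $G$. The quotient $X=P/K$ is an effective symplectic $G$-orbifold. Its singular set is the image of the points with nontrivial $K$-stabilizer. If $K=A\times K_1$ and $A$ acts freely, then $P/A$ is a model with group $K_1$ and the same quotient.

Conversely, every compact effective symplectic $G$-orbifold of dimension $2n$ has a compact model. Take the unitary frame bundle of an invariant compatible almost complex structure, with $K=U(n)$ and the pulled-back form. The group $G$ acts on frames by the differentials of its local lifts.

A *cut datum* $(u,U,\tau)$ on a model consists of:

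- a continuous invariant function $u:P\to\mathbb R$;
- an invariant open set $U\supset u^{-1}(0)$ on which $u$ is smooth and has $0$ as a regular value;
- a circle action $\tau$ on $U$, commuting with $K\times G$, with Hamiltonian $u$.

The last condition means $\iota_R\omega=du$, where $R$ generates $\theta\mapsto\tau_{e^{i\theta}}$. It implies that $\tau$ preserves $\omega$ and $u$. It also preserves any moment map $\Phi$, since $R\Phi^\xi=-du(\xi_P)=0$.

Define $P'$ by gluing the manifolds
$$P_+=\{u>0\}\times S^1,\qquad P_0=\{(p,z)\in U\times\mathbb C:u(p)=|z|^2/2\}$$
along the diffeomorphism
$$\gamma:P_0\setminus\{z=0\}\to(U\cap\{u>0\})\times S^1,\qquad\gamma(p,z)=(\tau_{z/|z|}p,\ z/|z|).$$
Let $K\times G$ act on the first coordinate in both charts. Let a new circle $\mathbb S$ act by
$$t(p,\zeta)=(p,t\zeta)\ \text{ on }P_+,\qquad t(p,z)=(\tau_t^{-1}p,tz)\ \text{ on }P_0.$$
Put $\omega'=\omega$ on $P_+$ and $\omega'=\omega-dx\wedge dy$ on $P_0$, where $z=x+iy$.

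**Lemma 4.1.** *$P'$ is a model with group $K\times\mathbb S$. Let $X'$ be its quotient.*

*(a) There is a continuous surjection $\kappa:\{u\ge0\}\to X'$ whose fibres are the $K$-orbits in $\{u>0\}$ and the joint orbits of $K$ and $\tau$ in $\{u=0\}$. It identifies $\{u>0\}/K$, as a symplectic $G$-orbifold, with a dense open subset of $X'$.*

*(b) A continuous function $f$ on $P$ that is $\tau$-invariant on $U$ defines a function $f'(p,\cdot)=f(p)$ on $P'$. If $\Phi$ is a moment map, then so is $\Phi'$, and $\Phi'\circ\kappa=\Phi$.*

*Proof.* The graph of $\gamma$ is closed in $P_0\times P_+$, because at a limit point we have $|z|^2/2=u>0$. So $P'$ is Hausdorff. The map $\gamma$ intertwines all the actions.

Write $z=re^{i\theta}$. On $P_0$ we have $du=r\,dr$, and so
$$\gamma^*\omega=\omega+d\theta\wedge du=\omega-dx\wedge dy.$$
Thus $\omega'$ is well defined, closed and invariant.

On $U\times\mathbb C$, the kernel of $\omega-dx\wedge dy$ consists of the $\mathfrak k$-directions. The hypersurface $P_0$ is a regular level of $|z|^2/2-u$, which is the Hamiltonian of $\mathbb S$. Hence the generator of $\mathbb S$ is independent of the $\mathfrak k$-directions, and together they span $\ker\omega'$ on $P_0$. The same is clear on $P_+$. The set $\{z=0\}$ has codimension two in $P_0$, so $P_+$ is dense, and hence so are the free points.

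Define $\kappa(p)$ to be the class of $(p,1)\in P_+$ if $u(p)>0$, and the class of $(p,\sqrt{2u(p)})\in P_0$ if $p\in U$. The two definitions agree on the overlap. Assertions (a) and (b) now follow from the two charts. ∎

## 5. Proof of Theorem 4

Call a map $b:X'\to X$ between quotients of compact models a *modification in $O$* if it has all the properties listed in Theorem 4, except that $X'$ may be singular over $\Sigma$. Then $b^{-1}(O)$ contains the singular set of $X'$. The composite of $b$ with a modification in $b^{-1}(O)$ is a modification in $O$. So it suffices to reach a model with trivial group $K$ by finitely many modifications.

Let $P$ be a compact model with $K=A\times K_1$. Let $m$ be the largest order of a stabilizer $A_p$. It is finite by compactness and the slice theorem. Assume $m>1$.

### 5.1. The centre

Put $Z=\{p:|A_p|=m\}$. By the slice theorem, $Z$ is a closed invariant submanifold, possibly with components of different dimensions, and
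$$T_pZ=\mathfrak a\cdot p+(T_pP)^{A_p}.$$
It lies over $\Sigma$. Every component has positive codimension, since free points are dense.

Choose an invariant splitting $TP=\ker\omega\oplus E$. As $Z$ is $K$-invariant, $T_pZ=\ker\omega_p\oplus E_p^{A_p}$. The fixed space $E_p^{A_p}$ is a symplectic subspace of $E_p$. Its symplectic complements form an invariant normal bundle $\pi:\nu\to Z$, which is $\omega$-orthogonal to $TZ$. Choose an invariant complex structure $J$ on $\nu$ such that $\langle v,w\rangle=\omega(Jv,w)$ is an inner product.

### 5.2. A normal form

Let $\rho$ be a fibrewise unitary circle action on $\nu$ that has positive weights and commutes with $K\times G$. Its generator is $R(v)=J\mathsf av$, with $\mathsf a$ positive definite.

**Lemma 5.1.** *There is an equivariant tubular neighbourhood $N=\{|v|<r_0\}\subset\nu$ of $Z$ on which $\rho$ has an invariant Hamiltonian*
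$$h(v)=\tfrac12\langle\mathsf av,v\rangle+O(|v|^3).$$

*Proof.* Pull $\omega$ back to a form $\omega_0$ on a disc bundle in $\nu$, using the exponential map of an invariant metric. Let $\omega_1$ be the average of $\omega_0$ over $\rho$. Both forms are closed and invariant, and both kill the $\mathfrak k$-directions. They agree at points of $Z$. So near $Z$, the kernel of $\omega_s=(1-s)\omega_0+s\omega_1$ consists exactly of the $\mathfrak k$-directions, for all $s\in[0,1]$.

The radial homotopy formula gives $\omega_1-\omega_0=d\alpha$, where $\alpha$ is invariant, kills the $\mathfrak k$-directions, and vanishes at points of $Z$. There is a unique vector field $V_s$ orthogonal to the $K$-orbits with $\iota(V_s)\omega_s=-\alpha$. Its flow $\varphi_s$ exists near $Z$, is equivariant, fixes $Z$, and satisfies $\varphi_1^*\omega_1=\omega_0$. Precomposing the tubular map with $\varphi_1^{-1}$, we may assume that $\omega=\omega_1$.

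Now $\iota_R\omega_1$ is closed and vanishes on $Z$. Its radial primitive
$$h(v)=\int_0^1t\,(\omega_1)_{tv}(J\mathsf av,v)\,dt$$
has the required properties. ∎

### 5.3. Blowing up

Let $\tau$ be a circle action on $N$ that commutes with $K\times G$, preserves $|v|$, and satisfies
$$\pi(\tau_tv)\in K\cdot\pi(v).\tag{2}$$
Suppose its Hamiltonian is a positive multiple of $h$, and rename that multiple $h$.

Shrink $N$ so that it lies over $O$, so that $h\ge c|v|^2$ for some $c>0$, and so that $h$ has positive radial derivative off $Z$. Choose $0<2\varepsilon<cr_0^2$. Then $\{h\le2\varepsilon\}$ is compact. Put $U=\{h<2\varepsilon\}$, and set $u=h-\varepsilon$ on $U$ and $u=\varepsilon$ elsewhere. This is a cut datum. The resulting model $P'$ is compact by Lemma 4.1(a).

**Lemma 5.2.** *There is a modification $b:X'\to X$ in $O$.*

*Proof.* Choose a smooth nondecreasing function $\chi$ that vanishes exactly on $(-\infty,\varepsilon]$ and equals $1$ near $[2\varepsilon,\infty)$. Define $\beta:\{u\ge0\}\to P$ by $\beta(v)=\chi(h(v))v$ on $U$, and by the identity elsewhere.

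Looking along each ray of $\nu$, we see that $\beta$ is an equivariant diffeomorphism from $\{u>0\}$ onto $P\setminus Z$. It maps $\{u=0\}$ onto $Z$ by $\pi$. By (2) and Lemma 4.1(a), it induces a continuous equivariant surjection $b:X'\to X$.

Properties 1–3 follow from Lemma 4.1, since $\beta$ is the identity outside $U$ and maps $U\cap\{u\ge0\}$ into $U$.

Finally, let $f$ be a smooth $K$-invariant function on $P$. Its pullback is smooth on $P_+$. By (2), we can write $f(s\,\tau_tp)=f(\pi p)+sF(s,t,p)$ with $F$ smooth. On $P_0\setminus\{z=0\}$ the pullback is therefore
$$f(\pi p)+sF(s,z/|z|,p),\qquad s=\chi(\varepsilon+|z|^2/2).$$
The function $s$ vanishes to infinite order at $z=0$, while each derivative of $z/|z|$ is bounded by a power of $1/|z|$. So the pullback is smooth across $z=0$. ∎

### 5.4. First stage: reduction to a torus

Start with any compact model, and let $A$ be its whole group. Apply §5.3 with $\tau=\rho$ equal to scalar multiplication on $\nu$. The new group is $A\times\mathbb S$.

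In both charts of $P'$, the factor $A$ acts only on the first coordinate, and that coordinate lies in $\{u\ge0\}\subset P\setminus Z$. So all $A$-stabilizers on $P'$ have order less than $m$.

Repeat with the same $A$, collecting the new circles in the factor $K_1$. The stabilizers of the full group may grow, but the maximal order of an $A$-stabilizer drops each time. After finitely many steps $A$ acts freely. Dividing by $A$ gives a model whose group is a torus.

### 5.5. Second stage: removing the circles

Now let $K=A\times K_1$ be a torus with $A=S^1$, and write $\sigma$ for the action of $A$. Suppose $m>1$. Then $Z$ is the fixed set of $\zeta=e^{2\pi i/m}$, and $\sigma_\zeta$ fixes no nonzero vector of $\nu$. So
$$\nu=\bigoplus_{j=1}^{m-1}\nu_j,\qquad \sigma_\zeta=\zeta^j\ \text{ on }\nu_j.$$
Let $\rho_t$ act by $t^j$ on $\nu_j$, and apply Lemma 5.1. Since $\rho_t=\sigma_t$ whenever $t^m=1$, the formula
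$$\tau_{t^m}=\rho_t\sigma_t^{-1}$$
defines a circle action. It has Hamiltonian $h/m$ and satisfies (2), so §5.3 applies.

The action $\tau$ is free. Indeed, $\tau_{t^m}v=v$ implies that $\sigma_t$ fixes $\pi(v)$, so $t^m=1$. Hence $\mathbb S$ acts freely on $P'$, and $P'/\mathbb S$ is a model with the same group $K$ as before. As an $A$-set it is
$$\{u>0\}\ \sqcup\ \{u=0\}/\tau.$$

On the first piece, the $A$-stabilizers have order less than $m$. Suppose $s\in A$ fixes a point $[v]$ of the second piece. Then $\sigma_sv=\rho_t\sigma_t^{-1}v$ for some $t$, that is, $\sigma_{st}v=\rho_tv$. Projecting to $Z$ gives $(st)^m=1$. So $\sigma_{st}=\rho_{st}$, and hence $\rho_sv=v$.

Since $v\ne0$, it has a nonzero component in some $\nu_j$, and then $s^j=1$. The stabilizer of $[v]$ therefore has order at most $j<m$.

After finitely many steps $A$ acts freely, and dividing by $A$ lowers $\dim K$. Induction on $\dim K$ completes the proof. ∎

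## 6. Proof of Theorem 3

Identify $\mathfrak g^*$ with $\mathfrak g$ by an invariant inner product. Let $\Lambda=\{\xi\in\mathfrak t:\exp(2\pi\xi)=1\}$. Call a vector of $\mathfrak t$ *rational* if its inner products with $\Lambda$ are rational. Roots are rational.

### 6.1. Local circle actions

For $\xi\in\Lambda$, put $\ell_\xi(\lambda)=\langle q(\lambda),\xi\rangle$. Let $\Omega_\xi$ be the invariant open set of those $\lambda\in\mathfrak g$ such that every root orthogonal to $q(\lambda)$ is orthogonal to $\xi$.

For $\lambda\in\Omega_\xi\cap\mathfrak t_+$, the connected group $G_\lambda$ fixes $\xi$. So
$$\hat\xi(\mathrm{Ad}_g\lambda)=\mathrm{Ad}_g\xi$$
defines an equivariant map $\hat\xi:\Omega_\xi\to\mathfrak g$.

This map is smooth. Indeed, each $\mu\in\mathfrak g_\lambda$ near $\lambda$ is $G_\lambda$-conjugate into $\mathfrak t_+$, so $\hat\xi(\mu)=\xi$. Moreover, $(g,\mu)\mapsto\mathrm{Ad}_g\mu$ is a submersion $G\times\mathfrak g_\lambda\to\mathfrak g$ at $(1,\lambda)$.

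On $\Omega_\xi$ we have $\ell_\xi(\lambda)=\langle\lambda,\hat\xi(\lambda)\rangle$. The differential $d\hat\xi_\lambda$ takes values in $[\mathfrak g,\hat\xi(\lambda)]$, which is orthogonal to $\lambda$. Hence $\hat\xi$ is the gradient of $\ell_\xi$.

It follows that on $\Phi^{-1}(\Omega_\xi)$ the function $\ell_\xi\circ\Phi$ is a Hamiltonian for the circle action
$$e^{i\theta}\cdot y=\exp\big(\theta\,\hat\xi(\Phi(y))\big)\,y.\tag{3}$$
These actions preserve $\Phi$ and each $G$-orbit. They commute with $G$, and with one another on common domains.

### 6.2. A polytope adapted to the walls

Choose a compact invariant neighbourhood $B$ of $\Phi^{-1}(C)$. Let $C_0$ be the intersection of $C$ with a closed ball about $0$ containing $\Phi(B)$. The compact invariant set $\Phi(\partial B)$ is disjoint from $C_0$.

Choose a Weyl-invariant polytope $Q_0\subset\mathfrak t$ with rational vertices that contains $C_0\cap\mathfrak t$ in its interior and misses $\Phi(\partial B)$. For a small rational $\varepsilon>0$, the Minkowski sum over the positive roots
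$$Q=Q_0+\sum_{\alpha>0}[-\varepsilon\alpha,\varepsilon\alpha]$$
has the same properties. Write its facet inequalities as $\langle\cdot,\xi_i\rangle\le c_i$, with $\xi_i\in\Lambda$ and $i=1,\dots,r$.

*Claim: if the $i$-th facet contains a point $\lambda$ orthogonal to a root $\alpha$, then $\xi_i\perp\alpha$.*

Otherwise we may assume $\langle\alpha,\xi_i\rangle>0$. The reflection $s_\alpha$ fixes $\lambda$ and preserves $Q$, so $\lambda$ maximizes both $\xi_i$ and $s_\alpha\xi_i$ on $Q$. Write $Q=Q'+[-\varepsilon\alpha,\varepsilon\alpha]$ and $\lambda=\lambda'+t\alpha$, with $\lambda'\in Q'$ and $|t|\le\varepsilon$. Maximality of $\xi_i$ forces $t=\varepsilon$, while maximality of $s_\alpha\xi_i$ forces $t=-\varepsilon$. This proves the claim.

Put $\phi_i=c_i-\ell_{\xi_i}$. By the claim and compactness, there is $\delta>0$ such that:

- (a) $\phi_i>\delta$ on $C_0$, for all $i$;
- (b) the set $\{\phi_j\ge-\delta\text{ for all }j\}$ misses $\Phi(\partial B)$;
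- (c) any point of that set with $\phi_i\le\delta$ lies in $\Omega_{\xi_i}$.

### 6.3. Cutting and resolving

Put $f_i=\phi_i\circ\Phi$ and
$$P=\{y\in\operatorname{int}B:f_i(y)>-\delta\text{ for all }i\}.$$
This is a model with trivial group $K$. By (b), (c) and (3), the continuous invariant functions $f_i$ have the following property.

> $(*)$ The set $\{f_i\ge0\text{ for all }i\}$ is compact. On $U_i=\{|f_i|<\delta\}$, the function $f_i$ is smooth and is the Hamiltonian of a circle action $\tau^i$. These actions commute with $K\times G$, preserve every $f_j$, and commute with one another on overlaps.

By Sard's theorem, choose a regular value $\varepsilon_1\in(0,\delta)$ of $f_1|_{U_1}$. Cut along $(f_1-\varepsilon_1,U_1,\tau^1)$.

The functions $f_2,\dots,f_r$ descend to $P'$ by Lemma 4.1(b). The actions $\tau^2,\dots,\tau^r$ descend by acting on the first coordinate in both charts. This is compatible with the gluing because they commute with $\tau^1$ and preserve $f_1$. Their Hamiltonians are the $f_i'$, by the formulas for $\omega'$.

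The set $\{f_i'\ge0\text{ for all }i\ge2\}$ is compact, since its image in $X'$ is the image under $\kappa$ of the compact set $\{f_1\ge\varepsilon_1,\ f_i\ge0\text{ for all }i\ge2\}$. So $(*)$ holds again, with one function fewer.

After $r$ cuts we have a compact model, with quotient $X$ and moment map $\Phi_X$. By Lemma 4.1, $\Phi_X(X)\subset\Phi(B)$. The same lemma shows that the open subset of $X$ on which all $\phi_i\circ\Phi_X>\delta$ is nonsingular and isomorphic to the subset $\{f_i>\delta\text{ for all }i\}$ of $P$. By (a), these two sets are neighbourhoods of $\Phi_X^{-1}(C)$ and $\Phi^{-1}(C)$.

Apply Theorem 4 with $O=X\setminus\Phi_X^{-1}(C)$, and put $\hat Y=\tilde X$. By property 3, $\hat\Phi(\hat Y)\subset\Phi(B)$, and no point over $O$ is mapped into $C$. By properties 2 and 3, a neighbourhood of $\Phi_X^{-1}(C)$ is unchanged. ∎

## 7. Proof of Theorem 2 and consequences

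**(a) ⇒ (b).** Take $(Y,\Omega,\Psi)$ and $L$ from Lemma 2.1. Shrink $Y$ so that $\Psi(Y)$ lies in the prescribed neighbourhood of $\Phi(M)$. The set $L$ is closed, convex and invariant, and $\Psi^{-1}(L)=M$ is compact. Apply Theorem 3 with $C=L$, and let $\hat M$ be the component of $\hat Y$ containing $M$.

The codimension of $M$ in $\hat M$ is $\operatorname{corank}\omega$, and the codimension of $L$ is $\dim\mathfrak n$. When these agree, the identity $T_xM=(d\hat\Phi_x)^{-1}(TL)$ gives transversality.

**(b) ⇒ (a).** Let $\mathfrak m\subset\mathfrak g$ be the annihilator of $TL$. Then $\mathfrak m\subset\mathfrak n$, and $T_xM$ is the $\hat\omega$-orthogonal of $\mathfrak m\cdot x$. Hence
$$\ker\omega_x\subset(T_xM)^{\hat\omega}=\mathfrak m\cdot x\subset\mathfrak n\cdot x\subset\ker\omega_x.\qquad∎$$

**Corollary 7.1 (the Ratiu–Zung conjecture).** *A compact connected presymplectic manifold with an effective flat Hamiltonian torus action is a transverse flat slice $\hat\Phi^{-1}(L)$ of a closed connected symplectic manifold with an effective Hamiltonian action of the same torus.*

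*In particular, every compact connected presymplectic toric manifold in the sense of [RZ] is a flat slice of a closed symplectic toric manifold. Its framed momentum polytope is the germ of a Delzant polytope along a transverse affine slice.*

*Proof.* Combine Lemma 2.2 and Theorem 2. The action on $\hat M$ is effective because it is effective on $M$. In the toric case, $\dim M=2n+d$, the corank is $d$, and the torus has dimension $n+d$. So $\dim\hat M=2(n+d)$ and $\hat M$ is toric. ∎

**Corollary 7.2.** *Every compact connected effective symplectic orbifold of dimension $2n$ is the symplectic quotient, at the regular value $0$, of a closed symplectic Hamiltonian $U(n)$-manifold.*

*Proof.* Apply Theorem 2 to the unitary frame bundle, with $G=U(n)$ and $\Phi=0$. ∎
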